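\documentclass[12pt]{article}

\usepackage{amsthm,amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\newcommand{\eps}{\varepsilon}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\Forb}{\operatorname{Forb}}
\newcommand{\Ent}{\mathbf{H}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}

\title{Typical structure of apex-free hereditary families via entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A graph family is \emph{hereditary} if it contains every isomorphic copy of every induced subgraph of its members. Norin and Yuditsky~\cite{NY} proved that, under a growth condition, almost every graph in an apex-free hereditary family splits into $l$ parts, none of which contains any of finitely many prescribed ``dangerous'' graphs. Here $l$ is the coloring number of the family. Their proof refines the structure theorem of Alon, Balogh, Bollob\'as and Morris~\cite{ABBM} by means of Kolmogorov complexity.

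We give a short proof which uses no earlier structure theorem, no regularity lemma and no containers. We show that \emph{every} graph in the family either has the required partition or has a vertex whose neighborhood has small entropy. Deleting that vertex yields a one-step recurrence, from which the theorem follows with an exponentially small error.
\end{abstract}

\section{Introduction}

Let $\mc{F}$ be a \emph{hereditary} family of graphs, meaning that a graph isomorphic to an induced subgraph of a member of $\mc{F}$ is itself a member. Write $\mc{F}^n$ for the set of members with vertex set $[n]=\{1,\ldots,n\}$. The study of the size of $\mc{F}^n$, and of the structure of its typical element, began with the work of Erd\H{o}s, Kleitman and Rothschild~\cite{EKR}.

To first order, the size is governed by one integer. Let $\mc{H}(s,t)$ consist of the graphs whose vertices can be split into $s$ stable sets and $t$ cliques. The \emph{coloring number} $\chi_c(\mc{F})$ is the largest $l$ such that $\mc{F}$ contains one of the families $\mc{H}(s,l-s)$, $0\le s\le l$.

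\begin{thm}[Alekseev~\cite{Alekseev}, Bollob\'as and Thomason~\cite{BT}]
If $\mc{F}$ is hereditary and $1\le l=\chi_c(\mc{F})<\infty$, then $|\mc{F}^n|=2^{(1-1/l+o(1))n^2/2}$.
\end{thm}

Alon, Balogh, Bollob\'as and Morris~\cite{ABBM} explained this estimate structurally: after the removal of $n^{1-\eps}$ vertices, a typical graph in $\mc{F}^n$ splits into $l$ parts, each omitting a fixed bipartite pattern. For the families that they call apex-free, and under a growth condition, Norin and Yuditsky~\cite{NY} showed that no vertices need be removed and that the parts obey much stronger restrictions. This is their main result, Theorem~\ref{t:main} below. From it they derive the theorem of Kolaitis, Pr\"omel and Rothschild~\cite{KPR} on $K_{l+1}$-free graphs and a generalization of a theorem of Balogh and Butterfield~\cite{BB}.

The purpose of this paper is to give a simpler proof of Theorem~\ref{t:main}, with its hypotheses unchanged. We deduce it from Theorem~\ref{t:rich}, a statement about individual graphs which resembles the minimum degree theorem of Andr\'asfai, Erd\H{o}s and S\'os~\cite{AES}. The degree of a vertex is replaced by the conditional entropy of its neighborhood. The only outside tools are Ramsey's theorem, the Sauer--Shelah lemma and textbook properties of entropy. In particular, none of the results quoted above is used.

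Section~\ref{s:statements} contains the definitions, the statements and a comparison with earlier arguments. All proofs are in Section~\ref{s:proof}.

\section{Structure theorems for apex-free families}\label{s:statements}

We first recall the theorem of Norin and Yuditsky, and then state the two results into which we divide it.

\subsection{Notation and terminology}

Logarithms are binary. A set of vertices is \emph{homogeneous} if it is a clique or a stable set. We write $N(v)$ for the neighborhood of $v$, and call $N(v)\cap Z$ the \emph{trace} of $v$ on a set $Z$.

For a set $\mc{K}$ of graphs, $\Forb(\mc{K})$ is the family of graphs with no induced subgraph isomorphic to a member of $\mc{K}$. A \emph{$(\mc{T},l)$-partition} of $G$ splits $V(G)$ into $l$ sets, each inducing a graph in the family $\mc{T}$. The graphs having such a partition form the family $\mc{P}(\mc{T},l)$. \emph{Almost all} graphs in $\mc{F}$ have a property if the proportion of graphs in $\mc{F}^n$ that have it tends to $1$.

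Given an $n$-vertex graph $G$, let $\mu(X)=|X|/n$ for $X\subseteq V(G)$, and let $x$ be a uniformly random vertex. All our random variables are functions of $x$. We put
\[
\xi_Z=N(x)\cap Z,\qquad \xi_v=\xi_{\{v\}},
\]
and we identify a partition of $V(G)$ with the random variable which names the part containing $x$. Shannon entropy is denoted by $\Ent$, and $h(p)=-p\log p-(1-p)\log(1-p)$.

\subsection{The Norin--Yuditsky structure theorem}

Let $\mc{F}$ be hereditary with $l=\chi_c(\mc{F})\ge2$, and set $\lambda=1-1/l$. The following notions are from~\cite{NY}.

A graph $K$ is \emph{$\mc{F}$-dangerous} if for every $0\le s\le l-1$ some graph outside $\mc{F}$ has a vertex partition into a copy of an induced subgraph of $K$, $s$ stable sets and $l-1-s$ cliques. The family $\mc{F}$ is \emph{apex-free} if some subgraph of a star is $\mc{F}$-dangerous, and so is the complement of some subgraph of a star. It is \emph{smooth} if for every $\delta>0$ and all sufficiently large $n$ we have
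\[
|\mc{F}^n|\ge 2^{(\lambda-\delta)n}|\mc{F}^{n-1}|.
\]

\begin{thm}[Norin and Yuditsky~\cite{NY}]\label{t:main}
Suppose that $\mc{F}$ is an apex-free hereditary family with $l=\chi_c(\mc{F})\ge2$, that $\mc{K}$ is a finite set of $\mc{F}$-dangerous graphs, and that $\mc{T}=\Forb(\mc{K})$. If $\mc{P}(\mc{T},l)\cap\mc{F}$ is smooth, then almost all graphs in $\mc{F}$ have a $(\mc{T},l)$-partition.
\end{thm}

The proof in~\cite{NY} starts from the approximate partition of~\cite{ABBM}, which in turn rests on the regularity lemma and the Erd\H{o}s--Simonovits stability theorem. It then improves this partition in several rounds, each time bounding the Kolmogorov complexity of the graphs for which the improvement fails.

\subsection{Exact structure of rich graphs}

In our proof graphs are counted only once, and the following definition says which graphs are discarded. An $n$-vertex graph $G$ is \emph{$\eps$-rich} if $V(G)$ has a partition $\mc{B}$ into at most $\eps n$ homogeneous sets, called \emph{blocks}, such that
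\begin{equation}\label{e:rich}
\Ent(\xi_v\mid \mc{B},\xi_W)\ge\lambda-\eps
\quad\text{for all $v\in V(G)$ and $W\subseteq V(G)-\{v\}$ with $|W|\le1/\eps$.}
\end{equation}
Informally, describing $N(v)$ takes nearly $\lambda n$ bits, even if we know the blocks and a few other neighborhoods. The condition becomes stronger as $\eps$ decreases.

\begin{thm}\label{t:rich}
Let $\mc{F}$, $l$, $\mc{K}$ and $\mc{T}$ be as in the first sentence of Theorem~\ref{t:main}. There is $\eps>0$ such that every $\eps$-rich graph in $\mc{F}$ has a $(\mc{T},l)$-partition.
\end{thm}

\begin{lem}\label{l:count}
For every $\eps>0$ and all sufficiently large $n$, at most $2^{(\lambda-\eps/2)n}|\mc{F}^{n-1}|$ graphs in $\mc{F}^n$ are not $\eps$-rich.
\end{lem}

Neither statement involves smoothness, which is needed only to solve the recurrence that they give.

Several ingredients have earlier sources. Counting by deleting vertices goes back to Kleitman and Rothschild~\cite{KR}; see also~\cite{EKR,KPR}. Our towers are a variant of the universal graphs of~\cite{ABBM}, where Ramsey's theorem and the Sauer--Shelah lemma are also central. Lemma~\ref{l:frame} imitates the proof of the Erd\H{o}s--Stone theorem~\cite{ES}. Entropy was applied to hereditary families, through graph limits, by Hatami, Janson and Szegedy~\cite{HJS}. Finally, the plan of our last step comes from~\cite{NY}, where ideas of Reed and Scott are acknowledged: use apex-freeness to assign each vertex to a part on which its neighborhood is simple, and then show that a dangerous graph within one class would be too cheap to describe. What we add is condition~\eqref{e:rich}, and the proof that this condition alone produces the partition.

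\section{Typical structure via entropy: Proof of Theorem~\ref{t:main}}\label{s:proof}

Throughout this section $\mc{F}$, $l$, $\mc{K}$ and $\mc{T}$ are fixed as in Theorem~\ref{t:rich}.

\subsection{Overview}

Consider first a triangle-free graph with minimum degree close to $n/2$. Pick an edge. Every vertex is non-adjacent to one of its ends, which divides the vertices into two nearly equal sets. Most vertices have few neighbors in their own set. It follows that every vertex has few neighbors in one of the two sets, and assigning it to that set gives a bipartition.

We prove Theorem~\ref{t:rich} in the same way. The edge becomes a \emph{frame}: $l$ homogeneous sets of bounded size, joined in a random-like manner. Having few neighbors in a set becomes having a predictable neighborhood there. Triangles become \emph{towers}, which are built greedily, one level at a time.

\subsection{Basic tools}

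We use freely the chain rule for entropy, the fact that conditioning does not increase entropy, and the bound $\Ent(X)\le\log q$ for a variable $X$ with at most $q$ values. We also need the following standard facts; see e.g.~\cite{CT}.

\begin{description}
\item[(E1)] $\Ent(X\mid Y,Z)\ge\Ent(X\mid Y)-\Ent(Z\mid Y)$.
\item[(E2)] (Fano's inequality.) If $Z$ takes at most $q$ values and differs from a function of $Y$ with probability at most $p\le1/2$, then $\Ent(Z\mid Y)\le h(p)+p\log q$.
\item[(E3)] $\binom{t}{d}\le2^{h(d/t)t}$, and $\sum_{d\le\gamma t}\binom td\le2^{h(\gamma)t}$ for $\gamma\le1/2$.
\item[(E4)] By concavity, $\rho\le h(\rho)$ and $h(p)\le\max\{1,p/\rho\}\,h(\rho)$ for $0<\rho\le1/2$ and $0\le p\le1$.
\end{description}

By the chain rule, an $\eps$-rich graph satisfies
\begin{equation}\label{e:chain}
\Ent(\xi_Z)\ge\Ent(\xi_Z\mid\mc{B})\ge(\lambda-\eps)|Z|\qquad\text{whenever }|Z|\le1/\eps.
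\end{equation}

A family of sets \emph{shatters} a set $S$ if every subset of $S$ is the intersection of $S$ with a member of the family. We use the Sauer--Shelah lemma in the following form.

\begin{lem}[Pajor~\cite{Pajor}]\label{l:pajor}
A family $\mc{A}$ of subsets of a finite set shatters at least $|\mc{A}|$ of its subsets.
\end{lem}

\subsection{Counting graphs which are not rich}

The only point needing care is that the blocks must be recoverable after a vertex is deleted. We arrange this by choosing them locally.

\begin{proof}[Proof of Lemma~\ref{l:count}]
Choose an integer $r$ with $3/r\le\eps$ and $2^{1/\eps}(3/r)\log(r+1)\le\eps/4$. Let $L=r4^r$ and $n\ge L$, and cut $[n]$ into $\lceil n/L\rceil$ intervals of length at most $L$. Given $G\in\mc{F}^n$, remove homogeneous $r$-sets from each interval $I$ for as long as possible, by a rule depending only on $G[I]$. By Ramsey's theorem fewer than $4^r$ vertices of $I$ remain. The removed sets and the remaining singletons form a partition $\mc{B}$ into at most $n/r+4^r\lceil n/L\rceil\le3n/r\le\eps n$ homogeneous sets.

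If $G$ is not $\eps$-rich, then~\eqref{e:rich} fails for this $\mc{B}$ and some $v$ and $W$. Specify $v$, $W$, the graph $G\setminus v$, and the neighbors of $v$ in $W$ and in the interval containing $v$. This can be done in $n^{O(1)}|\mc{F}^{n-1}|$ ways. These data determine $\mc{B}$, and also the partition $\mc{Q}$ which classifies vertices by their block and their trace on $W$.

Next specify $d_Q=|N(v)\cap Q|$ for each $Q\in\mc{Q}$. There are at most $2^{1/\eps}\cdot3n/r$ parts, each of size at most $r$, so this can be done in at most $2^{\eps n/4}$ ways. By (E3), the number of choices left for $N(v)$ is at most
\[
\prod_{Q\in\mc{Q}}\binom{|Q|}{d_Q}\le2^{\sum_Q|Q|h(d_Q/|Q|)}=2^{n\Ent(\xi_v\mid\mc{B},\xi_W)}<2^{(\lambda-\eps)n}.
\]
Multiplying the three bounds proves the lemma.
\end{proof}

\subsection{Towers and frames}

A subgraph of a star becomes edgeless when a suitable vertex is deleted. Hence apex-freeness provides, for each $0\le s\le l$, a graph outside $\mc{F}$ which splits into at most one vertex, $s$ stable sets and $l-s$ cliques. Fix these graphs. For each $K\in\mc{K}$ fix also $l$ graphs witnessing that $K$ is dangerous. Let $k\ge2$ bound the orders of all these graphs and of the members of $\mc{K}$.

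A \emph{tower} of \emph{height} $j$ in $G$ is a sequence $Z_0,Z_1,\ldots,Z_j$ of disjoint vertex sets such that each \emph{level} $Z_i$, $i\ge1$, is homogeneous and contains exactly $k$ vertices with each possible trace on $Z_0\cup\dots\cup Z_{i-1}$. We say that the tower stands \emph{over} $Z_0$. Fix $m=m(k,l)$ such that every tower with $|Z_0|\le k$ and height at most $l$ has at most $m$ vertices.

The next observation is the only place where the hypotheses on $\mc{F}$ and $\mc{K}$ enter the proof of Theorem~\ref{t:rich}.

\begin{obs}\label{o:tower}
A graph in $\mc{F}$ has no tower of height $l$ over a single vertex, and no tower of height $l-1$ over a set inducing a copy of a member of $\mc{K}$.
\end{obs}

\begin{proof}
Given such a tower, with $s$ stable levels, take the corresponding graph $J\notin\mc{F}$ fixed above. Embed its exceptional part in $Z_0$. Then embed its stable sets and cliques in levels of the same kind, working upwards. Each vertex has $k\ge|V(J)|$ candidates with the correct adjacencies to the lower sets, so we obtain an induced copy of $J$, a contradiction.
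\end{proof}

Disjoint $t$-element sets $A_1,\ldots,A_j\subseteq V(G)$ are \emph{$(d,\gamma)$-universal} if the following holds. Let $R$ be a graph on $[d]$, and let $S_1,\ldots,S_d$ be sets of at least $\gamma t$ vertices, each contained in some $A_i$. Then there are distinct vertices $s_p\in S_p$ such that, whenever $S_p$ and $S_q$ lie in different sets $A_i$, we have $s_ps_q\in E(G)$ if and only if $pq\in E(R)$. The same then holds for fewer than $d$ sets. If in addition every $A_i$ is homogeneous, we call $(A_1,\ldots,A_j)$ a \emph{$(d,\gamma)$-frame}.

\begin{lem}\label{l:random}
For all $j,d\ge1$, all $0<\gamma<1$ and all sufficiently large $t$, there is a $j$-partite graph whose parts have size $t$ and are $(d,\gamma)$-universal.
\end{lem}

\begin{proof}
Join vertices in different parts independently with probability $1/2$. Fix one of the $2^{O(t)}$ choices of $R,S_1,\ldots,S_d$. Let $u=\lfloor\gamma t/d^2\rfloor$, shrink the sets $S_p$ to disjoint sets of size $du$, and number the elements of each from $1$ to $du$. For $a,b\in[u]$, try taking $s_p$ to be element number $a+(p-1)b$ of $S_p$, for every $p$. Two different attempts share at most one vertex, so the $u^2$ attempts are independent. Each succeeds with probability at least $2^{-d^2}$. Thus all fail with probability $2^{-\Omega(t^2)}$, and the union bound applies.
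\end{proof}

Let $R$ be a $j$-partite graph with specified parts. A \emph{homogeneous copy} of $R$ in $G$ is an injection $V(R)\to V(G)$ which maps each part onto a homogeneous set, and preserves adjacency and non-adjacency between different parts. A homogeneous copy of the graph from Lemma~\ref{l:random} is a frame.

\begin{lem}\label{l:frame}
Let $R$ be a $j$-partite graph with $j\le l$. If $\eps$ is sufficiently small, then every $\eps$-rich graph $G$ contains a homogeneous copy of $R$.
\end{lem}

\begin{proof}
We use induction on the number of parts. Some block has at least $1/\eps$ vertices, which settles the case of one part. Now let $R$ have parts $R_1,\ldots,R_{j+1}$, where $1\le j\le l-1$. By adding vertices to $R_1$ we may assume that the vertices of $R_{j+1}$ have distinct neighborhoods. Let $d=|V(R)|$, choose $0<\gamma<1/2$ with $h(\gamma)<1/(2l)$, and take first $t$ large and then $\eps$ small.

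By Lemma~\ref{l:random} and induction, $G$ has a $(d,\gamma)$-frame $(A_1,\ldots,A_j)$ with parts of size $t$. Let $A$ be their union. Since $j\le l-1$, inequality~\eqref{e:chain} gives
\[
\Ent(\xi_A\mid\mc{B})\ge(\lambda-\eps)jt\ge\Bigl(j-1+\frac1{2l}\Bigr)t.
\]
So for some block $B$, the number of traces on $A$ of vertices of $B-A$ is at least
\[
2^{(j-1+1/(2l))t}-jt>j\,2^{(j-1+h(\gamma))t}.
\]
By (E3), the right side bounds the number of subsets of $A$ which meet some $A_i$ in fewer than $\gamma t$ vertices. By Lemma~\ref{l:pajor}, these traces therefore shatter a set $S$ with $|S\cap A_i|\ge\gamma t$ for all $i$.

Use the frame to find a homogeneous copy of $R\setminus R_{j+1}$ inside $S$. As $S$ is shattered, each vertex of $R_{j+1}$ can be mapped to a vertex of $B-A$ with the required trace. These vertices are distinct because their traces are, and they form a homogeneous set because $B$ is homogeneous.
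\end{proof}

\subsection{From a frame to an approximate partition}

Let $\mc{C}$ be a partition of the vertex set of an $n$-vertex graph into \emph{cells}, and let $V'$ be a union of cells. A vertex $v$ is \emph{$\rho$-determined on $V'$} if $N(v)\cap V'$ differs from some union of cells in at most $\rho n$ vertices. If this holds with $\rho\le1/2$, then every refinement $\mc{Q}$ of $\mc{C}$ satisfies
\begin{equation}\label{e:det}
\sum_{Q\in\mc{Q},\ Q\subseteq V'}\mu(Q)\,\Ent(\xi_v\mid x\in Q)\le h(\rho).
\end{equation}
Indeed, on each such $Q$ the variable $\xi_v$ is a function of the indicator of the set where the difference occurs, and this indicator has entropy at most $h(\rho)$.

\begin{lem}\label{l:partition}
For every $\delta>0$ there is $\eps>0$ with the following property. Every $\eps$-rich graph $G\in\mc{F}$ with $n$ vertices has a partition $\mc{C}$ into at most $\delta n$ homogeneous cells, and a partition $(V_1,\ldots,V_l)$ into unions of cells, such that
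\begin{description}
\item[(a)] $\mu(V_i)\ge1/l-\delta$ for every $i$;
\item[(b)] $\Ent(\xi_v\mid\mc{C},\xi_W)\ge\lambda-\delta$ for all $v\in V(G)$ and $W\subseteq V(G)-\{v\}$ with $|W|\le m$;
\item[(c)] for all but at most $\delta n$ vertices $v$ there is a tower of height $l-1$ over $v$, in which each vertex other than $v$ is $\delta$-determined on some part $V_j$ not containing $v$.
\end{description}
\end{lem}

\begin{proof}
Choose $0<\gamma<1/4$ small, then $t>1/\gamma$ large, and then $\eps\le1/(lt+m)$ small. We make these choices so that
\[
\eta=\eps+2h(\gamma)+4/t
\]
is sufficiently small in terms of $\delta$ and $l$, and so that Lemmas~\ref{l:random} and~\ref{l:frame} give an $(m,\gamma)$-frame $(A_1,\ldots,A_l)$ in $G$ with parts of size $t$. Let $A$ be their union.

Call a vertex $y$ \emph{flat} on a set $S\subseteq A_i$ if $|S\cap N(y)|<\gamma t$ or $|S-N(y)|<\gamma t$. Vertices of $A_i$ are flat on all its subsets. We have the following.
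\begin{itemize}
\item[$(*)$] Let $I\subseteq[l]$, and for each $i\in I$ let $S_i\subseteq A_i$ be a set on which $y$ is not flat. Then there is a tower of height $|I|$ over $y$ whose levels lie in the sets $S_i$.
\end{itemize}
To see this, take any abstract tower of that height over one vertex, and match its levels with the indices in $I$. To a vertex of the level matched with $i$ assign $S_i\cap N(y)$ if it is adjacent to the bottom vertex, and $S_i-N(y)$ otherwise. Then apply universality.

By $(*)$ and Observation~\ref{o:tower}, every vertex is flat on some $A_i$. Put it in $V_i$ for the least such $i$. Let $V_i^0$ consist of the vertices of $V_i$ with fewer than $\gamma t$ neighbors in $A_i$, and let $V_i^1=V_i-V_i^0$. Let $\mc{V}$ be the partition into these $2l$ sets, and let $\mc{C}$ be the common refinement of $\mc{V}$ and $\mc{B}$. It has at most $2l\eps n\le\delta n$ cells.

Let $S\subseteq A_i$ with $|S|\ge t/2$, and let $F$ be the set of vertices flat on $S$. Then $V_i\subseteq F$. The vertices of $F$ have at most $2^{1+h(\gamma)t}$ traces on $S$, by (E3). Using~\eqref{e:chain} and conditioning on whether $x\in F$, we obtain
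\[
(\lambda-\eps)|S|\le\Ent(\xi_S)\le2+h(\gamma)t+(1-\mu(F))|S|,
\]
and so $\mu(F)\le1/l+\eta$. In particular every part has measure at most $1/l+\eta$. Hence every part has measure at least $1/l-(l-1)\eta$, which proves (a). It also follows that $\mu(F-V_i)\le l\eta$. Summing over $i$ gives:
\begin{itemize}
\item[$(**)$] If $S_i\subseteq A_i$ and $|S_i|\ge t/2$ for all $i$, then all but at most $l^2\eta n$ vertices $y$ are flat on exactly one set $S_i$, namely the one with $y\in V_i$.
\end{itemize}

For (b), apply $(**)$ with $S_i=A_i-\{v\}$, and let $A'=A-\{v\}$. The trace on $A'$ of a non-exceptional vertex $y$ determines the index $i$ with $y\in V_i$. Since $|S_i|>2\gamma t$, it also determines whether $y\in V_i^0$. By (E2) we have $\Ent(\mc{V}\mid\xi_{A'})\le\delta/2$, as $\eta$ is small. Now (E1) and~\eqref{e:rich} give
\[
\Ent(\xi_v\mid\mc{C},\xi_W)\ge\Ent(\xi_v\mid\mc{B},\xi_{W\cup A'})-\Ent(\mc{V}\mid\xi_{A'})\ge\lambda-\eps-\delta/2\ge\lambda-\delta.
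\]

For (c), note that each $y\in V_i$ lies in the symmetric difference $(N(a)\cap V_i)\mathbin{\triangle}V_i^1$ for fewer than $\gamma t$ vertices $a\in A_i$. By averaging, this difference has at most $2\gamma n\le\delta n$ elements for at least half of the vertices $a\in A_i$. Let $S_i$ be the set of these vertices; they are $\delta$-determined on $V_i$. By $(**)$, all but at most $l^2\eta n\le\delta n$ vertices $v$ are flat on no $S_j$ with $v\notin V_j$. For each such $v$ the required tower is given by $(*)$.
\end{proof}

\subsection{From an approximate partition to an exact one}

Suppose that the neighborhood of a vertex is predictable on one part. By (a) and (b) it must then look almost uniformly random on all the others. The next lemma uses this to add a level to a tower.

\begin{lem}\label{l:extend}
There is $c=c(k,l)\ge1$ such that the following holds. Let $G$, $\mc{C}$ and $V_1,\ldots,V_l$ be as in Lemma~\ref{l:partition}, let $\delta\le\rho\le1/2$, and let $j\in[l]$. Let $Z$ be a set of fewer than $m$ vertices, each $\rho$-determined on some part other than $V_j$. Let $v\notin Z$ be a vertex which is not $c\,h(\rho)$-determined on $V_j$, and let $X\subseteq V(G)$ satisfy $\mu(X)\le\rho$.

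Then $V_j-(X\cup Z\cup\{v\})$ contains a homogeneous set with exactly $k$ vertices of each possible trace on $Z\cup\{v\}$.
\end{lem}

\begin{proof}
Implicit constants in this proof depend only on $k$ and $l$. Classify the vertices by their cell and their trace on $Z\cup\{v\}$. There are at most $2^m\delta n$ classes. Enlarge $X$ by adding $Z\cup\{v\}$, and then adding every class which has fewer than $k$ vertices left outside $X$. As $\delta n\ge|\mc{C}|\ge1$, we still have $\mu(X)=O(\rho)$. Now every class not contained in $X$ has at least $k$ vertices outside $X$.

Let $\mc{Q}$ classify the vertices by their cell, their adjacency to $v$ and their membership in $X$. By (b), the chain rule, (E1) and (E4),
\[
\Ent(\xi_Z\mid\mc{Q})\ge(\lambda-\delta)|Z|-h(\mu(X))\ge\lambda|Z|-O(h(\rho)).
\]

Let $U$ be the union of the parts $Q\in\mc{Q}$ within $V_j$ in which some trace on $Z$ does not occur. For these parts,
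\[
\Ent(\xi_Z\mid x\in Q)\le\log(2^{|Z|}-1)\le|Z|-2^{-m}.
\]
For all other parts we use $\Ent(\xi_Z\mid x\in Q)\le\sum_{z\in Z}\Ent(\xi_z\mid x\in Q)$. Consider $z\in Z$, which is $\rho$-determined on some $V_i$ with $i\ne j$. By~\eqref{e:det}, the parts within $V_i$ contribute a total of at most $h(\rho)$ on account of $z$. The remaining parts, which include those in $U$, are charged one bit each on account of $z$. Their total measure is at most $\lambda+\delta$ by (a). Thus
\[
\Ent(\xi_Z\mid\mc{Q})\le(\lambda+\delta+h(\rho))|Z|-2^{-m}\mu(U).
\]
Comparing the two bounds gives $\mu(U)=O(h(\rho))$. Hence $\mu(U\cup X)\le c\,h(\rho)$ for a suitable $c$.

If for every cell $C\subseteq V_j$ one of $C\cap N(v)$ and $C-N(v)$ were contained in $U\cup X$, then $v$ would be $c\,h(\rho)$-determined on $V_j$. So for some cell $C\subseteq V_j$ neither is. Then $(C\cap N(v))-X$ and $(C-N(v))-X$ are non-empty parts of $\mc{Q}$ outside $U$. Every trace on $Z$ occurs in both of them, and by the enlargement of $X$ it occurs at least $k$ times in each. As $C$ is homogeneous, the lemma follows.
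\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:rich}]
Put $\delta_0=\delta$ and $\delta_{s+1}=c\,h(\delta_s)$, and choose $\delta>0$ so small that
\[
\delta_0\le\delta_1\le\delta_2\le\delta_3\le1/2\qquad\text{and}\qquad3\delta+2h(\delta_3)<1/l.
\]
Let $\eps$ be given by Lemma~\ref{l:partition}, let $G\in\mc{F}$ be $\eps$-rich, and take $\mc{C}$ and $V_1,\ldots,V_l$ from that lemma. We apply Lemma~\ref{l:extend} in three steps.

\medskip
\emph{Step 1: all but at most $\delta n$ vertices are $\delta_1$-determined on their own part.} Let $v\in V_j$ have a tower as in (c). If $v$ is not $\delta_1$-determined on $V_j$, apply Lemma~\ref{l:extend} with $\rho=\delta$, with $X=\emptyset$, and with $Z$ the union of the levels. This adds an $l$-th level, contrary to Observation~\ref{o:tower}.

From now on $X$ is the set of vertices which are not $\delta_1$-determined on their own part. Thus $\mu(X)\le\delta$.

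\medskip
\emph{Step 2: every vertex is $\delta_2$-determined on some part.} Suppose that $v$ is not. For $j=1,\ldots,l$ in turn, apply Lemma~\ref{l:extend} with $\rho=\delta_1$ and $Z=Z_1\cup\dots\cup Z_{j-1}$ to find a level $Z_j\subseteq V_j-X$. This is possible because, for $i<j$, the vertices of $Z_i\subseteq V_i-X$ are $\delta_1$-determined on $V_i$. We obtain a tower of height $l$ over $v$, again contrary to Observation~\ref{o:tower}.

Hence $V(G)$ has a partition $(Y_1,\ldots,Y_l)$ in which every vertex of $Y_i$ is $\delta_2$-determined on $V_i$.

\medskip
\emph{Step 3: $(Y_1,\ldots,Y_l)$ is a $(\mc{T},l)$-partition.} No vertex $v$ is $\delta_3$-determined on two different parts. Otherwise (a), (b) and~\eqref{e:det} would give
\[
1-\frac1l-\delta\le\Ent(\xi_v\mid\mc{C})\le1-\frac2l+2\delta+2h(\delta_3),
\]
contrary to the choice of $\delta$.

Suppose, without loss of generality, that $Z_0\subseteq Y_l$ induces a copy of some $K\in\mc{K}$. The graph with no vertices is not dangerous, since $\chi_c(\mc{F})=l$, so we may pick $v\in Z_0$. By the previous paragraph, $v$ is not $\delta_3$-determined on any $V_j$ with $j<l$. All vertices of $Z_0$ are $\delta_2$-determined on $V_l$. So for $j=1,\ldots,l-1$ in turn we may apply Lemma~\ref{l:extend} with $\rho=\delta_2$ and $Z=(Z_0-\{v\})\cup Z_1\cup\dots\cup Z_{j-1}$ to find a level $Z_j\subseteq V_j-X$. The result is a tower of height $l-1$ over $Z_0$, contrary to Observation~\ref{o:tower}.
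\end{proof}

It remains to solve the recurrence.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $\mc{F}_*=\mc{P}(\mc{T},l)\cap\mc{F}$. We first check that $\chi_c(\mc{F}_*)=l$, so that smoothness of $\mc{F}_*$ refers to our value of $\lambda$. Choose $s$ with $\mc{H}(s,l-s)\subseteq\mc{F}$. If $s>0$, then no edgeless graph is dangerous, so all edgeless graphs lie in $\mc{T}$. Likewise, if $s<l$, then all complete graphs lie in $\mc{T}$. Hence $\mc{H}(s,l-s)\subseteq\mc{F}_*\subseteq\mc{F}$, as required.

Take $\eps$ from Theorem~\ref{t:rich}, so that no graph in $\mc{F}-\mc{F}_*$ is $\eps$-rich. For large $n$, Lemma~\ref{l:count} and smoothness give
\[
|\mc{F}^n|-|\mc{F}_*^n|\le2^{(\lambda-\eps/2)n}|\mc{F}^{n-1}|
\qquad\text{and}\qquad
|\mc{F}_*^n|\ge2^{(\lambda-\eps/4)n}|\mc{F}_*^{n-1}|.
\]
The ratios $q_n=|\mc{F}^n|/|\mc{F}_*^n|$ therefore satisfy
\[
q_n\le1+2^{-\eps n/4}q_{n-1}.
\]
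In particular $q_n\le1+q_{n-1}/2$ for large $n$, so the sequence is bounded. Consequently $q_n=1+O(2^{-\eps n/4})$. Thus all but an exponentially small proportion of the graphs in $\mc{F}^n$ have a $(\mc{T},l)$-partition.
\end{proof}

\end{document}
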